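\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\setlist{nosep}
\usepackage[hidelinks]{hyperref}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\NN{\mathbb{N}}
\newcommand\PP{\mathbb{P}}
\newcommand\bA{\mathbf{A}}
\newcommand\cA{\mathcal{A}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
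\newcommand\fa{\mathfrak{a}}
\newcommand\gr{\operatorname{gr}}
\newcommand\ini{\operatorname{in}}
\newcommand\Map{\operatorname{Map}}
\newcommand\Fix{\operatorname{Fix}}
\newcommand\an{\mathrm{an}}
\newcommand\fr{\mathrm{fr}}
\renewcommand\epsilon{\varepsilon}

\title{On the homotopy type of spaces of residually dominated types in valued fields with an operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the topological finiteness theorem of Hrushovski and Loeser to differential and difference varieties. Let $K$ be a real-valued field of residue characteristic zero with a contractive derivation or an isometric automorphism. We show that the Berkovich space of every locally closed definable set has the weak homotopy type of a finite simplicial complex. If $K$ has a countable dense subset, this space is locally contractible and homotopy equivalent to the complex. Over suitable base fields, its points are the quantifier free parts of the residually dominated types. As an application, the same conclusions hold for the fixed locus of a rational self-map on the analytification of a quasi-projective variety of any dimension.
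\end{abstract}

\section{Introduction}

The Berkovich analytification of a quasi-projective variety is locally contractible and has the homotopy type of a finite simplicial complex. Hrushovski and Loeser \cite{HL} proved this by studying the types on the variety that are orthogonal to the value group. Cubides Kovacsics, Rideau-Kikuchi and Vicar\'ia \cite{CRV} showed that such types are \emph{residually dominated} in many henselian fields of residue characteristic zero, including fields with a derivation or an automorphism. They give as their main motivation the problem of finding the homotopy type of the spaces formed by these types. In this paper we prove that the finiteness theorem of Hrushovski and Loeser holds for contractive derivations and for isometries.

A \emph{$\theta$-field} is a field $K$ with a non-archimedean absolute value $|\cdot|:K\to\RR_{\geq0}$ of residue characteristic zero, possibly trivial, and with an operator $\theta$ which is \emph{either}:
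\begin{itemize}
\item a derivation $\partial$ such that $|\partial a|\leq|a|$ for all $a$, as in \cite{Sca}, or
\item an automorphism $\sigma$ such that $|\sigma a|=|a|$ for all $a$, as in \cite{BMS}.
\end{itemize}
Let $\bA^n$ be the space of multiplicative seminorms on the ring of differential (resp.\ difference) polynomials in $n$ variables which extend $|\cdot|$ and satisfy the same condition. A subset of $\bA^n$ is \emph{definable} if it is given by a semi-algebraic condition on the absolute values of finitely many such polynomials, and \emph{locally closed} if that condition is. For instance, every differential or difference variety defines such a set, and so does every finite conjunction of equations and of strict or weak valuative inequalities. Remark~\ref{types} explains the relation with residually dominated types. Our main result, stated in full as Theorem~\ref{main}, is the following.

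\begin{theorem*}
Let $K$ be a $\theta$-field and let $X\subseteq\bA^n$ be a locally closed definable set. There are a finite simplicial complex $\Sigma$ and a continuous map $\varphi:X\to\Sigma$ such that:
\begin{enumerate}[(i)]
\item $\varphi$ is a weak homotopy equivalence and induces isomorphisms in \v Cech cohomology;
\item if $K$ has a countable dense subset, then $X$ is an absolute neighborhood retract, hence locally contractible, and $\varphi$ is a homotopy equivalence.
\end{enumerate}
\end{theorem*}

No smoothness is assumed, and $X$ may have infinite dimension. When the operator is trivial on $K$, the equations $\partial Z=0$ or $\sigma Z=Z$ give back the usual Berkovich spaces. The equation $\sigma Z=\psi(Z)$ gives a result in non-archimedean dynamics (Corollary~\ref{fixed}).

\begin{corollary*}
Let $\psi$ be a rational self-map of a quasi-projective variety $V$ over a complete non-archimedean field of residue characteristic zero. The conclusions of the theorem hold for the set of points of $V^\an$ at which $\psi$ is defined and which it fixes.
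\end{corollary*}

On the projective line, the components of the fixed locus are described and counted by Faber and Patra \cite{FP1,FP2}. To our knowledge, even the finiteness of the number of components was not known for fixed loci in higher dimension, nor for the sets in the theorem. The theorem fails in positive residue characteristic, and it fails for the multiplicative automorphisms of \cite{CRV} if they are not required to be isometries (Example~\ref{sharp}).

Several earlier results are close to ours. Without an operator, Berkovich proved local contractibility for smooth spaces \cite{Ber}, and the cohomology of locally closed definable sets is studied in \cite{Mar,CEY}. For a class of pure henselian fields, Cubides Kovacsics, Vicar\'ia and Ye \cite{CVY} prove that the spaces of definable types orthogonal to the value group are strictly pro-definable, and they characterize definable compactness. For contractive derivations, Rideau proved metastability \cite{Rid}.

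Our spaces are not covered by \cite{HL}, even in finite dimension. Take $K=\mathbb{C}(\!(t)\!)$ with the zero derivation, and consider the system $\partial x=x^2$, $y=x+t\,\partial y$, $|x|\leq1$. Its space is the graph of the transcendental series $y=\sum_j j!\,t^jx^{j+1}$ over the unit disc. Moreover, a system of differential equations cannot in general be fibered into equations of order one, so there is no analogue of the curve fibrations of \cite{HL}.

The proof has three steps. Section~\ref{sec:families} treats triangular systems with smooth reduction. These retract onto finitely many points by a flow modeled on that of \cite{Ber}, which we build from a version of Hensel's lemma for operators (compare \cite{Sca,BMS}). Section~\ref{sec:centers} reduces every definable set to such systems. As in the cell decompositions of Cohen and Denef \cite{Den}, we use a zero of a partial derivative as the center of a ball. With an operator there may be infinitely many such zeros. The key observation is that they form a contractible space, so that we can adjoin all of them at once. This determines the strata of $X$ up to proper homotopy, which suffices to bound the shape of $X$. Section~\ref{sec:homotopy} passes from shape to homotopy type, using in part the base change sections of Poineau \cite{Poi}.

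Some results of \cite{HL} have no counterpart here. We work only with real-valued valuations and locally closed sets, and we do not construct a pro-definable retraction. Over fields without a countable dense subset we prove (i) but not a homotopy equivalence. We also do not address the real closed case of the problem in \cite{CRV}.

\section{Preliminaries}

\subsection{Valued fields with an operator}

Fix a $\theta$-field $K$. The exponent $j$ in $\theta^j$ ranges over $\NN$ if $\theta=\partial$ and over $\ZZ$ if $\theta=\sigma$. For $Z=(Z_1,\dots,Z_n)$, let $K\{Z\}$ be the polynomial ring in the variables $\theta^jZ_i$, with the natural extension of $\theta$.

The space $\bA^n$ consists of the multiplicative seminorms $|\cdot|_x$ on $K\{Z\}$ that extend $|\cdot|$ and satisfy $|\partial f|_x\leq|f|_x$, resp.\ $|\sigma f|_x=|f|_x$, for all $f$. It has the coarsest topology making all functions $x\mapsto|f|_x$ continuous. The fraction field $K(x)$ of $K\{Z\}/\ker|\cdot|_x$ is a $\theta$-field. Conversely, every $n$-tuple in a $\theta$-field extending $K$ defines a point, and we often denote points by such tuples. Since $|\theta^jZ_i|_x\leq|Z_i|_x$, Tychonoff's theorem shows that $(|Z_1|,\dots,|Z_n|):\bA^n\to\RR^n$ is proper. In particular $\bA^n$ is locally compact.

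\begin{definition}
A subset of $\bA^n\times\RR^k$ is \emph{definable} if it has the form
\[\{(x,\gamma): (|g_1|_x,\dots,|g_m|_x,\gamma)\in\Delta\}\]
with $g_l\in K\{Z\}$ and $\Delta\subseteq\RR^{m+k}$ semi-algebraic. It is \emph{locally closed} if $\Delta$ can be chosen locally closed.
\end{definition}

A \emph{stratification} of a space is a finite partition $U_1,\dots,U_l$ such that every $U_1\cup\dots\cup U_i$ is closed. Every finite semi-algebraic partition of $\Delta$ is refined by a stratification into semi-algebraic sets, each homeomorphic to some $\RR^d$ \cite[Section~9.1]{BCR}. We stratify definable sets by pulling back such stratifications.

\begin{remark}\label{types}
Let $K=k(\!(t^\RR)\!)$, where $k$ is differentially closed of characteristic zero and $\partial$ acts on the coefficients. The theory of $K$ eliminates quantifiers \cite{Sca}. By \cite[Lemmas~4.8 and~5.1, Theorem~8.2]{CRV}, the type of a tuple over $K$ is residually dominated if and only if the differential field it generates over $K$ has the same value group as $K$. Hence $\bA^n$ is exactly the space of residually dominated $n$-types over $K$. If instead $k$ is an existentially closed difference field, then $\bA^n$ is the space of their quantifier free parts. We do not use this remark in the proofs.
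\end{remark}

An ideal $I$ is \emph{$\theta$-stable} if $\partial I\subseteq I$, resp.\ $\sigma I=I$. We need the basis theorem of Ritt and Raudenbush.

\begin{fact}[{\cite[Chapter~I]{Ritt}, \cite[Chapter~3]{Cohn}}]\label{RR}
Let $\Phi$ be a field of characteristic zero with a derivation or an automorphism $\theta$. The intersection of all $\theta$-stable prime ideals containing a given subset of $\Phi\{Z\}$ is the intersection of finitely many of them.
\end{fact}

\subsection{Shape}

Compact and locally compact spaces are Hausdorff, and maps are continuous. ANR means absolute neighborhood retract for metrizable spaces; see \cite{Hu} for background. We write $\Map(A,Y)$ for the space of maps with the compact-open topology.

Let $B$ be closed in a compact space $A$ and let $Y$ be an ANR. Every map $B\to Y$ extends to a neighborhood of $B$. It follows that $(A,B)$ has the homotopy extension property for maps to $Y$, and that $\Map(A,Y)\to\Map(B,Y)$ is a Serre fibration.

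\begin{definition}
A map $B\to A$ of compact spaces is a \emph{shape equivalence} if $\Map(A,Y)\to\Map(B,Y)$ is a weak homotopy equivalence for every ANR $Y$. A compact space has \emph{finite shape} if it has a shape equivalence to a finite simplicial complex, possibly empty.
\end{definition}

This is the strong form of the notion (compare \cite{DS}). If two of $f$, $g$ and $g\circ f$ are shape equivalences, then so is the third. If an inclusion $B\subseteq A$ is a shape equivalence, then every map from $B$ to an ANR extends to $A$, and any two extensions are homotopic relative to $B$.

\begin{lemma}\label{deform}
Let $B$ be closed in a compact space $A$. Assume that for every neighborhood $N$ of $B$ there is a homotopy $h_t:A\to A$, relative to $B$, from the identity to a map into $N$. Then $B\subseteq A$ is a shape equivalence.
\end{lemma}

\begin{proof}
We must show that every map $f$ from $B\times \mathbb{D}^d\cup A\times \mathbb{S}^{d-1}$ to an ANR extends to $A\times\mathbb{D}^d$. It extends to a map $\bar f$ on $N\times\mathbb{D}^d\cup A\times\mathbb{S}^{d-1}$ for some $N$. The map $\bar f(h_1(a),p)$ is defined on $A\times\mathbb{D}^d$, and its restriction is homotopic to $f$ through $f(h_t(a),p)$. We conclude by homotopy extension.
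\end{proof}

\subsection{Tame spaces}

A \emph{collapse} of a locally compact space $T$ onto a closed subset $G$ is a strong deformation retraction $T\times[0,1]\to T$ onto $G$ which is a proper map.

\begin{definition}
Consider locally compact spaces equipped with a continuous real function $\lambda$. The \emph{tame} ones form the smallest class, closed under isomorphism, such that:
\begin{enumerate}
\item a locally closed semi-algebraic set with a continuous semi-algebraic function is tame;
\item if $U'$ is closed in $U$, and $U'$ and $U\setminus U'$ are tame, then $U$ is tame;
\item if $T$ has a collapse onto $G$ preserving $\lambda$, then $T$ is tame if and only if $G$ is.
\end{enumerate}
\end{definition}

A locally compact space $U$ is \emph{of finite type} if, whenever $U$ is open in a compact space $A$ and $A\setminus U$ has finite shape, $A$ has finite shape. It is \emph{null} if, whenever $U$ is open in a compact space $A$, the inclusion $A\setminus U\subseteq A$ is a shape equivalence.

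\begin{proposition}\label{tame}
Let $(U,\lambda)$ be tame.
\begin{enumerate}
\item Every clopen subset of $U$ is tame.
\item The space $U$ is of finite type. In particular, if it is compact, it has finite shape.
\item There is a finite set $D\subseteq\RR$ such that $\lambda^{-1}(a,b]$ is null whenever $(a,b]\cap D=\emptyset$.
\end{enumerate}
\end{proposition}

\begin{proof}
We argue by induction on the construction of $U$. Statement 1 holds because clopen subsets of semi-algebraic sets are semi-algebraic, and a collapse identifies the clopen subsets of $T$ with those of $G$.

Being null and being of finite type both pass from $U'$ and $U\setminus U'$ to $U$: add the two pieces to $A\setminus U$ one after the other.

Next, let $H$ be a collapse of $T$ onto $G$, and let $T$ be open in a compact space $A$ with complement $B$. We claim that $B\cup G\subseteq A$ is a shape equivalence. Given an open neighborhood $N$ of $B\cup G$, the points of $T$ whose trajectory is not contained in $N$ form a compact set. Let $\chi:T\to[0,1]$ have compact support and be equal to $1$ on that set. The homotopy $H(x,t\chi(x))$, extended by the identity on $B$, is as in Lemma~\ref{deform}. This proves the claim, and both properties therefore pass from $G$ to $T$.

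Conversely, let $G$ be open in a compact space $A'$ with complement $B$. In the product of $A'$ with the one point compactification of $T$, consider
\[A=\{(H(x,1),x):x\in T\}\cup(B\times\{\infty\}).\]
It is closed because $H$ is proper. It contains $T$ as an open set with complement $B$, and its subspace $B\cup G$ is homeomorphic to $A'$. By the claim, both properties pass from $T$ to $G$.

It remains to treat semi-algebraic sets. If $C$ is locally compact, then $C\times(0,1]$ is null. Indeed, Lemma~\ref{deform} applies to the homotopies $(c,u)\mapsto(c,\min(u,1-t\chi(c)))$, where $\chi:C\to[0,1)$ has compact support. Statement 3 follows by Hardt's triviality theorem \cite[Theorem~9.3.2]{BCR}.

For statement 2 we may assume that $U=\RR^d$. Let $\varphi:A\setminus U\to\Sigma$ be a shape equivalence to a finite complex. It extends to the complement $A_1$ of a large open ball of $U$. Since $A_1\cap U\cong\mathbb{S}^{d-1}\times(0,1]$ is null, the extension is a shape equivalence. So is the induced map $A=A_1\cup\mathbb{D}^d\to\Sigma\cup_\varphi\mathbb{D}^d$, because the two mapping spaces are pullbacks of the fibration $\Map(\mathbb{D}^d,Y)\to\Map(\mathbb{S}^{d-1},Y)$. The target is homotopy equivalent to a finite complex.
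\end{proof}

\section{Families with smooth reduction}\label{sec:families}

\subsection{Setup}

Let $S\subseteq\bA^n\times\RR^k$ be a locally closed definable set, and let $\rho_1,\dots,\rho_N$ be coordinates of $\RR^k$ that are positive on $S$. Let $W=(W_1,\dots,W_N)$ be new variables. For $v=(i,j)$ we put $W_v=\theta^jW_i$, $\rho_v=\rho_i$ and $\theta v=(i,j+1)$, and we write $D_v$ for the partial derivative with respect to $W_v$.

Let $s=(z,\gamma)\in S$ and let $f=\sum_\alpha f_\alpha W^\alpha\in K\{Z,W\}$, with \emph{coefficients} $f_\alpha\in K\{Z\}$. The Gauss seminorm is
\[\|f\|_s=\max_\alpha|f_\alpha(z)|\rho^\alpha.\]
A monomial $W^\alpha$ is \emph{dominant} in $f$ at $s$ if $|f_\alpha(z)|\rho^\alpha=\|f\|_s>0$. The Gauss seminorm is multiplicative and $\|\theta^jf\|_s\leq\|f\|_s$. It is invariant under $W\mapsto w+W$ if $w$ is a tuple in a $\theta$-field with $|w_i|\leq\rho_i$. If $W_v$ occurs in a dominant monomial of $f$, then $\rho_v\|D_vf\|_s=\|f\|_s$, and the dominant terms of $D_vf$ are the nonzero derivatives of those of $f$. This uses that the residue characteristic is zero.

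\begin{definition}
A \emph{family} consists of $S$ and $\rho$ as above, polynomials $P_i\in K\{Z,W_1,\dots,W_i\}$ for $1\leq i\leq N$, and a finite set $\cF\subseteq K\{Z,W\}$. We require, for each $i$, that the set of dominant monomials of $P_i$ does not depend on $s\in S$, and that it is either empty or involves some variable $W_{(i,j)}$. The polynomials $D_{(i,j)}P_i$, for the variables $W_{(i,j)}$ that it involves, are the \emph{separants}.

The \emph{total space} $T\subseteq\bA^{n+N}\times\RR^k$ consists of the points $(z,w,\gamma)$ such that $s=(z,\gamma)\in S$ and
\begin{itemize}
\item $|w_i|\leq\rho_i$ and $P_i(z,w)=0$ for all $i$;
\item $|f(z,w)|=\|f\|_s$ whenever $f\in\cF$ or $f$ is a separant.
\end{itemize}
\end{definition}

The set $T$ is definable and locally closed, and $T\to S$ is proper. We fix a family for the rest of this section, and we often omit $z$ and $s$ from the notation.

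Let $P_i^0$ be the sum of the dominant terms of $P_i$. If $P_i^0=0$, then $P_i$ vanishes identically over $S$ and we ignore it. Otherwise, let $a_i\leq b_i$ be the least and the largest $j$ such that $W_{(i,j)}$ occurs in $P^0_i$. The \emph{leader} of $\theta^jP_i$ is $v=(i,b_i+j)$ if $j\geq0$, and $v=(i,a_i+j)$ if $j<0$. For this $v$ we put
\[E_v=\theta^jP_i,\qquad E^0_v=\theta^jP_i^0,\qquad e_v=\|P_i\|.\]
The indices that are not leaders are \emph{free}, and $W_\fr$ denotes the corresponding variables. We well-order the leaders in a way that refines the lexicographic order on $(i,|j|)$. Finally, let $\epsilon$ be the maximum of $0$ and the ratios $\|P_i-P_i^0\|/\|P_i\|$. It is a continuous function $S\to[0,1)$.

Let $0\leq r<1$. An \emph{$r$-solution over $s$} is a tuple $w$ in a $\theta$-field $L\supseteq K(z)$ such that $|w_i|\leq\rho_i$ and $|P_i(w)|\leq r\|P_i\|$ for all $i$, and $|f(w)|=\|f\|$ for every separant $f$. The equations are then triangular up to a small error:
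\begin{equation}\label{triang}
\begin{gathered}
E_v^0\text{ involves only $W_v$, free variables and earlier leaders;}\\
\|E_v^0\|\leq e_v,\qquad\|E_v-E_v^0\|\leq\epsilon e_v,\qquad\rho_v|D_vE_v^0(w)|=e_v.
\end{gathered}
\end{equation}
For the last equality, note that $D_vE_v^0$ is $D_{(i,b_i)}P_i^0$ if $\theta=\partial$, and is $\sigma^jD_{(i,b_i)}P_i^0$ or $\sigma^jD_{(i,a_i)}P_i^0$ if $\theta=\sigma$.

\subsection{The flow}

For a family $u=(u_v)_v$ in a normed algebra we put $\|u\|=\sup_v\|u_v\|/\rho_v$. We write $f(w+u)$ for the result of substituting $\theta^jw_i+u_{(i,j)}$ for $W_{(i,j)}$. All norms are ultrametric.

\begin{lemma}\label{hensel}
Let $w\in L^N$ be an $r$-solution over $s$.
\begin{enumerate}
\item Let $C$ be a commutative Banach $L$-algebra, and for each free $v$ let $t_v\in C$ satisfy $\|t_v\|\leq r\rho_v$. There is a unique $u$ in $C$ with $\|u\|\leq r$ such that $u_v=t_v$ for free $v$ and $E_v(w+u)=0$ for all leaders $v$.
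\item Let $C$ be the separated completion of the polynomial ring $L[t_v:v\text{ free}]$ for the Gauss seminorm with radii $r\rho_v$. Then $f\mapsto\|f(w+u)\|$ defines a point $H(w,r)$ of $\bA^{n+N}\times\RR^k$ over $s$. At this point $|W_i|\leq\rho_i$, the $P_i$ vanish, and $|f|=\|f\|_s$ for every $f$ with $|f(w)|=\|f\|_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q=\max(\epsilon,r)<1$ and let $\Lambda_v$ be the linear part of $u\mapsto E_v^0(w+u)$. By \eqref{triang}, the free entries of $u$ and the values $\Lambda_v(u)$ can be prescribed arbitrarily, they determine $u$ by recursion, and
\begin{equation}\label{linear}
\|u\|\leq\max\Big(\sup_{v\text{ free}}\|u_v\|/\rho_v,\ \sup_{v\text{ leader}}\|\Lambda_v(u)\|/e_v\Big).
\end{equation}
Write $E_v(w+u)=\Lambda_v(u)+R_v(u)$. The constant term of $R_v$ has absolute value at most $re_v$. Its other terms come from $E_v-E_v^0$ or have degree at least two. So, on the ball $\|u\|\leq r$, the map $R_v$ is bounded by $re_v$ and is $qe_v$-Lipschitz. Let $\Psi(u)$ be the family with free entries $t_v$ such that $\Lambda_v(\Psi(u))=-R_v(u)$ for all leaders $v$. By \eqref{linear}, $\Psi$ maps the ball to itself and is $q$-Lipschitz. Its unique fixed point proves statement 1.

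In statement 2 the norm of $C$ is multiplicative, and $\|f(w+u)-f(w)\|\leq r\|f\|_s$ for all $f$. So we only have to check the condition on the operator.

Assume that $\theta=\partial$. Extend $\partial$ from $L$ to $C$ by $\partial t_v=u_{\theta v}$ and continuity. Since $\|u_{\theta v}\|\leq\|t_v\|$, this derivation does not increase norms. The family $\delta_v=\partial u_v-u_{\theta v}$ is bounded and its free entries vanish. For every $f$ we have
\[\partial(f(w+u))-(\partial f)(w+u)=\sum_{v'}D_{v'}f(w+u)\,\delta_{v'}.\]
For $f=E_v$ the left hand side is zero. As $\rho_{v'}\|D_{v'}E_v(w+u)-D_{v'}E_v^0(w)\|\leq qe_v$, we get $\|\Lambda_v(\delta)\|\leq qe_v\|\delta\|$. By \eqref{linear}, $\delta=0$. Hence $f\mapsto f(w+u)$ commutes with $\partial$, and $\|(\partial f)(w+u)\|\leq\|f(w+u)\|$.

Assume that $\theta=\sigma$, and let $\tau$ be $\sigma$ or $\sigma^{-1}$. Extend $\tau$ from $L$ to an endomorphism of $C$ by $\tau t_v=u_{\tau v}$. It does not increase norms. Regard $C$ as an $L$-algebra through $\tau$. Since $\tau$ permutes the $E_v$, both families $(\tau u_v)_v$ and $(u_{\tau v})_v$ solve the system of statement 1 in this algebra. They have the same free entries, so they are equal. Hence $\|(\tau f)(w+u)\|=\|\tau(f(w+u))\|\leq\|f(w+u)\|$. As this holds for both choices of $\tau$, it is an equality.
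\end{proof}

A point of $T$ is an $r$-solution for every $r<1$. We obtain a function $H:T\times[0,1)\to T$ over $S$ with $H(x,0)=x$.

\begin{lemma}\label{continuous}
The function $H$ is continuous.
\end{lemma}

\begin{proof}
Let $f\in K\{Z,W\}$. The iteration in the previous proof is given by the same formulas at all points of $T$. Thus $f(w+\Psi^m(0))$ is a polynomial in the $t_v$ whose coefficients are fixed rational functions evaluated at $x$. Their denominators are products of polynomials $D_vE_v^0$, which do not vanish on $T$. The norm of $f(w+\Psi^m(0))$ is therefore continuous in $(x,r)$. It differs from $|f|_{H(x,r)}$ by at most $\max(\epsilon,r)^m\|f\|_s$, which tends to zero locally uniformly.
\end{proof}

\subsection{Generic points}

Let $G\subseteq T$ be the closed set of points $x$, over some $s$, such that $|f|_x=\|f\|_s$ for all $f\in K\{Z\}[W_\fr]$. We show that its fibers are finite.

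For a $\theta$-field $L$, let $\gr L=\bigoplus_{c>0}\{|a|\leq c\}/\{|a|<c\}$. It is a domain of characteristic zero on which $\theta$ induces a derivation or an automorphism. Fix $s=(z,\gamma)$ and let $L=K(z)$. The graded ring of $L\{W\}$ for the Gauss norm is $(\gr L)\{W\}$, with $W_v$ in degree $\rho_v$. We write $\ini(f)$ for the class of $f$ in degree $\|f\|$.

Let $\Pi_s$ be the set of $\theta$-stable primes of $(\gr L)\{W\}$ that contain the $\ini(P_i)$, contain $\ini(f)$ for no separant $f$, and meet $(\gr L)[W_\fr]$ in zero. For $x\in G_s$, the kernel $\fp_x$ of $(\gr L)\{W\}\to\gr K(x)$ belongs to $\Pi_s$. If $\|f\|>0$, then $\ini(f)\in\fp_x$ if and only if $|f|_x<\|f\|$.

\begin{lemma}\label{generic}
The set $\Pi_s$ is finite, and its elements are minimal among the primes containing all $\ini(E_v)$. The function $x\mapsto\fp_x$ is injective on $G_s$.
\end{lemma}

\begin{proof}
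The $\ini(E_v)$ are the polynomials $\theta^j\ini(P_i)$. Let $\fq\subseteq\fp$ be primes containing them, with $\fp\in\Pi_s$. No $D_v\ini(E_v)$ lies in $\fp$. By triangularity, the quotient by $\fq$ is algebraic over $(\gr L)[W_\fr]$. So each of its nonzero ideals meets that subring nontrivially, and $\fq=\fp$. Finiteness now follows from Fact~\ref{RR}, applied over the fraction field of $\gr L$.

Let $x,x'\in G_s$ be given by tuples $w,w'$, and assume that $\fp_x=\fp_{x'}$. We now forget the operator and treat the $w_v=\theta^jw_i$ as separate elements. Replace $L$, $K(x)$ and $K(x')$ by their Gauss extensions in indeterminates of absolute values $\rho_1,\dots,\rho_N$. This replaces the graded rings by localizations of polynomial rings over them, so the two kernels remain equal. After rescaling, we may assume that $\rho_v=e_v=1$.

Both fields contain $L_0=L(W_\fr)$ with its Gauss norm. The residues of the $w_v$ and of the $w'_v$ are algebraic over the residue field of $L_0$, and they satisfy the same relations over it. The extensions of the valuation of $L_0$ to its algebraic closure are conjugate, and the decomposition group maps onto the residual Galois group \cite[Sections~3.2 and~5.2]{EP}. We can therefore embed $K(x)$ and $K(x')$ over $L_0$ in one valued field so that $d_v=w'_v-w_v$ satisfies $|d_v|<1$ for all $v$. Moreover $d_v=0$ for free $v$.

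Let $m=\sup_v|d_v|$. Since $E_v(w)=E_v(w')=0$, we have $|E_v^0(w')-E_v^0(w)|\leq\epsilon m$. Changing only $w_v$ into $w'_v$ changes $E_v^0(w)$ by an element of absolute value $|d_v|$, by \eqref{triang}. Induction on the leaders gives $|d_v|\leq\epsilon m$ for all $v$. So $m=0$ and $x=x'$.
\end{proof}

\begin{proposition}\label{collapse}
The map $H$ extends to a collapse of $T$ onto $G$ over $S$.
\end{proposition}

\begin{proof}
Let $f\in K\{Z\}[W_\fr]$ have degree $d$ in $W_\fr$. Then $|f|_{H(x,r)}$ is the Gauss norm of $f(w+t)$ for the radii $r\rho_v$. Hence
\[\max(|f|_x,\,r^d\|f\|_s)\leq|f|_{H(x,r)}\leq\|f\|_s.\]
So $H$ preserves $G$. As the fibers $G_s$ are finite, it fixes $G$ pointwise.

Fix $x\in T_s$. By the same inequalities, every cluster point of $H(x',r)$, as $(x',r)$ tends to $(x,1)$, lies in $G_s$. Choose disjoint open neighborhoods of the points of $G_s$. Since $T\to S$ is proper, their union contains $H(O\times[r_0,1))$ for some neighborhood $O$ of $x$ and some $r_0<1$. After shrinking $O$, a single one of them contains $H(O\times\{r_0\})$. By connectedness of $[r_0,1)$, it contains $H(O\times[r_0,1))$. So $H$ has a limit at $(x,1)$. As $T$ is regular, $H$ extends continuously to $T\times[0,1]$. The extension is proper because it is a map over $S$.
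\end{proof}

We can describe $G$ in two cases.

\begin{corollary}\label{degree one}
Assume that $N=1$, that $\cF=\emptyset$ and that $P_1^0$ has degree one in the $W_v$. Then $T$ is defined over $S$ by $|W_1|\leq\rho_1$ and $P_1=0$, and $G\to S$ is a homeomorphism.
\end{corollary}

\begin{proof}
The only dominant monomial of a separant is $1$, so the conditions on separants hold automatically. Fix $s$ and let $L=K(z)$. Over the fraction field of $\gr L$, the $\ini(E_v)$ form a triangular system of degree one, so they generate a prime ideal. By Lemma~\ref{generic}, $G_s$ has at most one point.

In the field $L(W_\fr)$ with its Gauss norm, define $W_{(1,b_1)}$ by the equation $P_1^0=0$. Its norm is at most $\rho_1$. Extend $\theta$ by $\theta W_v=W_{\theta v}$ for free $v$. If $\theta=\partial$, this derivation is contractive. If $\theta=\sigma$, the equation can also be solved for $W_{(1,a_1)}$. Then $\sigma$ is an automorphism, and neither $\sigma$ nor $\sigma^{-1}$ increases the norm of a polynomial, so $\sigma$ is an isometry. In both cases we get a zero of $P_1^0$ of norm at most $\rho_1$ in a $\theta$-field. It is an $\epsilon$-solution, so $T_s\neq\emptyset$ by Lemma~\ref{hensel}, and $G_s\neq\emptyset$ by Proposition~\ref{collapse}. Thus $G\to S$ is a proper bijection.
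\end{proof}

\begin{corollary}\label{constant}
Assume that $n=0$ and that the dominant monomials of each $f\in\cF$ do not depend on $s$. Then $G$ is a finite disjoint union of copies of $S$.
\end{corollary}

\begin{proof}
The ring $(\gr K)\{W\}$, the $\ini(P_i)$ and the classes of the separants do not depend on $s$; only the grading does. So $\Pi=\Pi_s$ does not depend on $s$. Its elements are homogeneous for each of these gradings, being minimal primes of a homogeneous ideal.

For $\fp\in\Pi$, choose an element outside $\fp$ that lies in all other members of $\Pi$. Write it as a sum of terms $aW^\alpha$ with $a$ homogeneous, and choose it with as few terms as possible. It is then homogeneous for each grading. Lifting it term by term gives $g_\fp\in K\{W\}$ whose monomials are all dominant at every $s$. The set
\[G_\fp=\{x\in G:\fp_x=\fp\}=\{x\in G:|g_\fp|_x=\|g_\fp\|\}\]
is closed. These finitely many sets partition $G$, and each maps properly and injectively to $S$. It remains to show that a nonempty $G_\fp$ maps onto $S$.

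Let $w\in L^N$ define a point of $G_\fp$ over $s$, and let $s'\in S$, with radii $\rho'_i$. On the group algebra of $\RR_{>0}$ over $L$, put $|\sum_ca_c[c]|=\max_c|a_c|c$ and let $\theta$ act on the coefficients. Its fraction field is a $\theta$-field. Let $w'_i=[\rho'_i/\rho_i]w_i$. Suppose that $f\neq0$ has the same dominant monomials at $s$ and $s'$. When $w$ is replaced by $w'$, all its dominant terms are multiplied by the same element $[\|f\|_{s'}/\|f\|_s]$. So $|f(w')|=\|f\|_{s'}$ if and only if $|f(w)|=\|f\|_s$.

This applies to the $P_i$, the separants, the elements of $\cF$ and $g_\fp$. Hence $w'$ is an $r$-solution over $s'$ for some $r<1$, and $H(w',r)$ is a point of $T_{s'}$ at which $|g_\fp|=\|g_\fp\|_{s'}$. The collapse preserves this equality, so it carries that point into $G_\fp$.
\end{proof}

\section{Adjoining centers}\label{sec:centers}

In this section we prove that all total spaces are tame. We assume that $k\geq1$, and the function $\lambda$ is always the first real coordinate.

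\begin{definition}
Let $V\subseteq\bA^n$ be a locally closed definable set and let $\cA\subseteq K\{Z\}$. A family is \emph{over $(V,\cA)$} if
\[S=\{(z,\gamma)\in V\times\RR^k:(|g_1(z)|,\dots,|g_m(z)|,\gamma)\in\Delta\}\]
with $\Delta$ locally closed and semi-algebraic, and if $\cA$ contains the $g_l$ and all coefficients of the $P_i$ and of the elements of $\cF$. These polynomials are the \emph{data} of the family. The pair $(V,\cA)$ is \emph{tame} if every family over it has a tame total space.
\end{definition}

To prove that a total space is tame, we may stratify $S$ and treat each stratum separately.

Let $Y$ be one more variable. We write $Y_j=\theta^jY$ and $D_j$ for the partial derivative with respect to $Y_j$. The \emph{degree} of $Q\in K\{Z,Y\}$ is its total degree in the $Y_j$. We put
\[V_Q=\{(z,y)\in\bA^{n+1}:z\in V,\ Q(z,y)=0,\ Q(z,Y)\text{ is not the zero polynomial}\}.\]
The next lemma is the central step of the proof.

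\begin{lemma}\label{center}
Let $Q\in K\{Z,Y\}$. Let $\cG\subseteq K\{Z,Y\}$ be a finite set that contains $Y$ and all $D_jQ$, and is stable under all $D_j$. Assume that $(V_h,K[\cG,Q])$ is tame for every $h\in\cG$. Then $(\{(z,y):z\in V,\ Q(z,y)=0\},\cG)$ is tame.
\end{lemma}

\begin{proof}
Consider a family over this pair. Its base is given by a condition $(\xi,\gamma)\in\Delta$, where $\xi=(|g(z,y)|)_{g\in\cG}$. The constants $0$ and $1$ belong to $\cG$, and we may assume that $\xi_g\geq0$, $\xi_0=0$ and $\xi_1=1$ on $\Delta$. Let $r(\xi)$ be the largest $r$ such that
\[r\,\xi_{D_jg}\leq\xi_g\qquad\text{for all $g\in\cG$ and all $j$.}\]
It exists since $Y\in\cG$. Say that $(g,j)$ is \emph{critical} if $\xi_{D_jg}\neq0$ and $r(\xi)\xi_{D_jg}=\xi_g$. There is always a critical pair. After stratifying, we may assume that the set of critical pairs is constant on $\Delta$, so that $r$ is continuous, and that $r$ is either identically zero or positive. Let $h$ have least degree among the polynomials occurring in a critical pair.

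If $r=0$, then $h$ vanishes on $S$ and some $D_jh$ vanishes nowhere. The family is then over $(V_h,K[\cG,Q])$ and we are done.

Assume that $r>0$. For $g\in\cG$ and every multi-index $\alpha$ we have $r^{|\alpha|}\xi_{D^\alpha g}\leq\xi_g$. Let $W_0$ be a new variable of radius $\rho_0=r(\xi)$. By Taylor's formula, and since $|\alpha!|=1$, at each point of $S$ we have
\begin{equation}\label{norms}
\|g(z,y-W_0)\|=|g(z,y)|\qquad\text{for all }g\in\cG.
\end{equation}
If $D^\alpha=D^\beta D_iD_j$, then
\[r^{|\alpha|}\xi_{D^\alpha h}\leq r^2\xi_{D_iD_jh}\leq r\,\xi_{D_jh}\leq\xi_h.\]
As $\xi_h>0$, equality throughout would make $(D_jh,i)$ critical, contradicting the choice of $h$. So the dominant monomials of $h(z,y-W_0)$ are $1$ and the $\theta^jW_0$ with $(h,j)$ critical.

Let $T'$ be the set of points $(z,y,w_0,w,\gamma,\rho_0)$ such that
\[(z,y,w,\gamma)\in T,\qquad\rho_0=r(\xi),\qquad|w_0|\leq\rho_0,\qquad h(z,y-w_0)=0.\]
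Apply Proposition~\ref{collapse} and Corollary~\ref{degree one}, taking as base the graph of $r$ on $T$. We see that $T'$ collapses onto a copy of $T$, preserving $\lambda$. So it suffices to show that $T'$ is tame.

We use the center $c=y-w_0$ as a coordinate in place of $y$. For a polynomial $f$, let $f^*$ be obtained by substituting $Y+W_0$ for $Y$. For $g\in\cG$, let
\[\xi^*_g=\max_\alpha|D^\alpha g(z,c)|\,\rho_0^{|\alpha|}\]
be the Gauss norm of $g(z,c+W_0)$. Consider the locally closed definable set
\[S'=\{(z,c,\gamma,\rho_0):(z,c)\in V_h,\ \rho_0>0,\ (\xi^*,\gamma)\in\Delta,\ \rho_0=r(\xi^*)\}.\]
On $T'$ we have $\xi^*=\xi$, by \eqref{norms} and translation invariance of the Gauss norm. It follows that $T'$ is exactly the set of points over $S'$ such that
\begin{equation}\label{new}
|w_0|\leq\rho_0,\qquad Q(z,c+w_0)=0,\qquad|g(z,c+w_0)|=\xi^*_g\ \text{ for all }g\in\cG,
\end{equation}
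and such that $w$ satisfies the conditions of the original family over $s=(z,c+w_0,\gamma)$.

Assume that \eqref{new} holds over $s'\in S'$, and let $f=\sum_\alpha f_\alpha W^\alpha$ have coefficients that are integer multiples of elements of $\cG$. Then $\|f^*\|_{s'}=\|f\|_s$. Moreover, $W^\alpha$ is dominant in $f$ if and only if some $W_0^\beta W^\alpha$ is dominant in $f^*$. Also, since $Q^*$ vanishes at $w_0$, either it has norm zero or one of its dominant monomials is not constant.

Stratify $S'$ so that the dominant monomials of $Q^*,P_1^*,\dots,P_N^*$ are constant, and discard the strata over which $T'$ is empty. By the previous paragraph, each remaining stratum is the base of a family in the variables $W_0,\dots,W_N$, with polynomials $Q^*,P_1^*,\dots,P_N^*$ and finite set $\cF^*\cup\cG^*$. Its separants are the $f^*$, for $f$ an original separant, together with some elements of $\cG^*$. So its total space is the part of $T'$ over the stratum. This family is over $(V_h,K[\cG,Q])$. Hence $T'$ is tame.
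\end{proof}

To apply Lemma~\ref{center} inductively, we need the data to be simpler than $Q$. Division by $Q$ does not achieve this for difference polynomials. The next two lemmas replace it. In both, $\cA$ is a $K$-subalgebra of $K\{Z\}$, which need not be stable under $\theta$.

\begin{lemma}\label{root}
If $(V,\cA)$ is tame and $R\in\cA[Y_0]$, then $(V_R,\cA[Y_0])$ is tame.
\end{lemma}

\begin{proof}
We argue by induction on the degree $d$ of $R$. If $R\in\cA$, then $V_R$ is empty. Otherwise, let $a\in\cA$ be the leading coefficient. The part of $V_R$ where $a=0$ is contained in $V_{R-aY_0^d}$. So it suffices to consider a family on whose base $a$ does not vanish.

For $e$ large, every datum $g$ satisfies $a^eg\equiv g'$ modulo $R$, with $g'\in\cA[Y_0]$ of degree less than $d$. The base can be defined using the $|g'|$ and $|a|$. Multiplying the $P_i$ and the elements of $\cF$ by $a^e$, and reducing their coefficients modulo $R$, does not change the total space. So we may assume that all data have degree less than $d$.

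If $d=1$, forgetting $y$ is a homeomorphism onto the total space of a family over $(V,\cA)$. If $d\geq2$, we apply Lemma~\ref{center} with $Q=R$ and with a set $\cG\subseteq\cA[Y_0]$ of polynomials of degree less than $d$.
\end{proof}

We say that $g\in K\{Z\}$ is \emph{algebraic over $\cA$ on $V$} if $V$ has a finite cover by sets $V'$ with the following properties. The set $V'$ is defined in $V$ by the vanishing and non-vanishing of finitely many elements of $\cA$. Moreover, there is an ordinary polynomial $R\in\cA[U]$ such that $R(z,U)\neq0$ and $R(z,g(z))=0$ for all $z\in V'$.

\begin{lemma}\label{algebraic}
Assume that $(V,\cA)$ is tame and that every element of $K\{Z\}$ is algebraic over $\cA$ on $V$. Then $(V,K\{Z\})$ is tame.
\end{lemma}

\begin{proof}
Consider a family with data $g_1,\dots,g_m$. After stratifying, we may assume that its base lies over a single set $V'$ as above, which serves for all $g_l$, with polynomials $R_l$. We may also assume that the multiplicity $\mu_l$ of $g_l(z)$ as a root of $R_l(z,U)$ is constant on the base.

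Define a new family by replacing each $g_l$ by a new variable $U_l$, and by adding the following conditions to the base:
\begin{itemize}
\item $z\in V'$;
\item $u_l$ is a root of $R_l(z,U)$ of multiplicity exactly $\mu_l$;
\item the dominant monomials of the $P_i$ are those of the original family.
\end{itemize}
Its data lie in $\cA[U_1,\dots,U_m]$. By $m$ applications of Lemma~\ref{root}, its total space $T^+$ is tame.

The original total space is homeomorphic to the closed subset of $T^+$ where $u_l=g_l(z)$ for all $l$. On $T^+$, Taylor's formula gives
\[0=R_l(g_l)=(g_l-u_l)^{\mu_l}B_l,\qquad\text{where }B_l=\sum_{i\geq\mu_l}\frac{R_l^{(i)}(u_l)}{i!}(g_l-u_l)^{i-\mu_l}.\]
So $u_l=g_l$ if and only if $B_l\neq0$, and this subset is also open. We conclude by Proposition~\ref{tame}.1.
\end{proof}

\begin{theorem}\label{all tame}
The total space of every family is tame. In particular, every locally closed definable subset of $\bA^n\times\RR^k$ is tame.
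\end{theorem}

\begin{proof}
The second statement is the case $N=0$ of the first. We show by induction on $n$ that $(\bA^n,K\{Z\})$ is tame. For $n=0$, the base is semi-algebraic, and we stratify it and apply Proposition~\ref{collapse} and Corollary~\ref{constant}.

Assume the result for $n$ and let $V=\bA^n$. By Lemma~\ref{center} with $Q=0$, it suffices to show that $(V_Q,K\{Z,Y\})$ is tame for every $Q\in K\{Z,Y\}$. If $Q\in K\{Z\}$, then $V_Q$ is empty. Otherwise, define the \emph{order} $m$ of $Q$ as follows. If $\theta=\partial$, it is the largest $j$ such that $Y_j$ occurs in $Q$. If $\theta=\sigma$, it is the difference between the largest and the least such $j$. In that case we may assume that the least one is $0$, as $V_{\sigma Q}=V_Q$.

We argue by lexicographic induction on the order and the degree. Call a polynomial \emph{simpler} if it precedes $Q$ in this sense or lies in $K\{Z\}$. Let $J=\{m\}$ if $\theta=\partial$ and $J=\{0,m\}$ if $\theta=\sigma$. Let $V^\circ\subseteq V_Q$ be the open set where $D_jQ\neq0$ for all $j\in J$.

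Consider a point of $V_Q$ where $D_jQ$ vanishes, with $j\in J$. If $D_jQ(z,Y)\neq0$, the point lies in $V_{D_jQ}$. Otherwise it lies in $V_{Q'}$, where $Q'$ is obtained from $Q$ by setting $Y_j=0$. Both polynomials are simpler. So it suffices to show that $(V^\circ,K\{Z,Y\})$ is tame. We apply Lemma~\ref{algebraic} to $\cA=K\{Z\}[Y_0,\dots,Y_{m-1}]$.

First, $(V^\circ,\cA)$ is tame. If $m=0$, this follows from Lemma~\ref{root} and the induction on $n$. If $m\geq1$, consider a family over this pair. Its data, the polynomial $Y_0$, the $D_jQ$ and all their partial derivatives are simpler than $Q$. So Lemma~\ref{center} applies.

Second, every $g\in K\{Z,Y\}$ is algebraic over $\cA$ on $V^\circ$. Let $B$ be obtained from $K\{Z,Y\}/(\theta^iQ)_i$ by inverting the $D_jQ$ with $j\in J$, and also all $\sigma^iD_jQ$ if $\theta=\sigma$. Each point $x\in V^\circ$ gives a homomorphism $B\to K(x)$. Let $\fa$ be a prime of $\cA$, with residue field $\kappa$. In each residue field of $B\otimes_\cA\kappa$, the elements $Y_m,Y_{m+1},\dots$ are successively simple roots of $Q,\theta Q,\dots$. If $\theta=\sigma$, then $Y_{-1},Y_{-2},\dots$ are likewise simple roots of $\sigma^{-1}Q,\sigma^{-2}Q,\dots$. So all these residue fields are algebraic over $\kappa$, and hence so is $B\otimes_\cA\kappa$.

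Clearing denominators, we find $R\in\cA[U]$ with a coefficient $a_0\notin\fa$, and $a_1,\dots,a_l\in\fa$, such that $R(g)\in(a_1,\dots,a_l)B$. The polynomial $R$ has the required property on the set $a_0\neq0$, $a_1=\dots=a_l=0$. By compactness of the constructible topology, finitely many such sets cover the spectrum of $\cA$, and therefore $V^\circ$.
\end{proof}

\section{From shape to homotopy type}\label{sec:homotopy}

\subsection{A criterion for being an ANR}

We show that finite shape on arbitrarily small scales implies the ANR property. The argument is in the spirit of the classical characterizations of ANRs by small homotopies \cite{Han}. We view the Hilbert cube $\mathbb{I}$ as a compact convex subset of Hilbert space, and we take neighborhoods in $\mathbb{I}$. Its open subsets are ANRs.

\begin{lemma}\label{movable}
Let $B\subseteq\mathbb{I}$ be compact of finite shape, and let $O^+$ be an open neighborhood of $B$. There is an open neighborhood $O\subseteq O^+$ of $B$ with the following property. For every open neighborhood $O'$ of $B$, there is a homotopy $h:O\times[0,1]\to O^+$ from the inclusion to a map into $O'$, which is stationary on an open neighborhood $O''$ of $B$.
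\end{lemma}

\begin{proof}
Extend a shape equivalence $B\to\Sigma$ to a compact neighborhood $N_0\subseteq O^+$ of $B$. For compact $N$ with $B\subseteq N\subseteq N_0$, let $M(N)\supseteq N$ be the mapping cylinder of $N\to\Sigma$. Each inclusion $B\subseteq M(N)$ is a shape equivalence.

The inclusion $B\to O^+$ therefore extends to $M(B)$. Glue it with the inclusion of $N_0$, and extend the result to a neighborhood of $M(B)\cup N_0$ in $M(N_0)$. For some compact neighborhood $N$ of $B$, this gives a map $M(N)\to O^+$ that restricts to the inclusion on $N$. Let $O$ be the interior of $N$.

We may assume that $O'\subseteq O^+$. The inclusion $B\to O'$ also extends to $M(N)$, and the two maps $M(N)\to O^+$ are homotopic relative to $B$. Restricting to $O$ gives a homotopy $h$ as required, except that it is only stationary on $B$. For $p$ near $B$, all segments $[p,h(p,t)]$ lie in $O'$. Replace $h$ by $\chi(p)p+(1-\chi(p))h(p,t)$, where $\chi$ takes values in $[0,1]$, is supported on such points and equals $1$ near $B$.
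\end{proof}

\begin{proposition}\label{criterion}
Let $X$ be a compact metric space. Assume that, for every $\eta>0$, it has a finite cover by closed sets of diameter less than $\eta$, all of whose intersections have finite shape. Then $X$ is an ANR.
\end{proposition}

\begin{proof}
Embed $X$ in $\mathbb{I}$ and use the induced metric. We claim that, for every $\eta>0$, there is a compact neighborhood $N$ of $X$, within distance $\eta$ of $X$, with the following property. For every $\delta\in(0,\eta)$, there is a map from $N$ into the $\delta$-neighborhood of $X$ which fixes $X$ pointwise and moves points by at most $3\eta$.

Granting this, take such neighborhoods $N^l$ for $\eta=2^{-l}$, and such maps $N^l\to N^{l+1}$. Their compositions converge uniformly to a retraction $N^1\to X$, which proves the proposition.

To prove the claim, let $B_1,\dots,B_m$ be a cover as in the statement, by nonempty sets. Let $C_i=\{p\in\mathbb{I}:d(p,B_i)=d(p,X)\}$. These closed sets cover $\mathbb{I}$, and $C_i\cap X=B_i$. For nonempty $I\subseteq\{1,\dots,m\}$, let $B_I$ and $C_I$ be the corresponding intersections.

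By increasing induction on $|I|$, choose neighborhoods $O_I\subseteq O_I^+$ of $B_I$ as in Lemma~\ref{movable}, with $O_J^+\subseteq O_I$ whenever $I\subsetneq J$. Each $C_I\setminus O_I$ is compact and disjoint from $X$. So we can choose $N$ such that $N_I=N\cap C_I$ is contained in $O_I$ for all $I$.

Now let $\delta$ be given. Again by increasing induction, choose $O_I'$, $h_I$ and $O_I''$ as in Lemma~\ref{movable}. We require that $O'_I$ lies within distance $\delta$ of $B_I$, and that $O'_J\subseteq O''_I$ whenever $I\subsetneq J$. By decreasing induction on $|I|$, we construct homotopies $g_I:N_I\times[0,m]\to O_I^+$ such that:
\begin{itemize}
\item $g_I$ starts at the inclusion, is stationary on $B_I$, and extends $g_J$ for all $J\supsetneq I$;
\item from time $m+1-|I|$ on, $g_I$ is stationary with values in $O'_I$.
\end{itemize}
The $g_J$ with $J\supsetneq I$ and the stationary homotopy of $B_I$ agree on overlaps. They give a homotopy of $B_I\cup\bigcup_{J\supsetneq I}N_J$ in $O_I$. From time $m-|I|$ on, it is stationary with values in $O''_I$. By homotopy extension, extend it up to time $m-|I|$ to a homotopy of the inclusion $N_I\to O_I$. Then apply $h_I$ during one unit of time, and remain stationary afterwards. This defines $g_I$.

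The final maps of the $g_{\{i\}}$ glue to a map on $N$ which fixes $X$. A point of $N_{\{i\}}$ is within $\eta$ of $B_i$, and its image is within $\delta$ of $B_i$. This proves the claim.
\end{proof}

\begin{corollary}\label{ANR}
Let $X\subseteq\bA^n$ be a locally closed definable set which is compact. Then $X$ has finite shape. If $K$ has a countable dense subset, then $X$ is an ANR.
\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{all tame} and Proposition~\ref{tame}.2. If $K$ has a countable dense subset, then countably many functions $|f|$ separate the points of $X$, so $X$ is metrizable. Every point has a basis of neighborhoods defined by finitely many conditions $a\leq|f|\leq b$. By the first statement, all finite intersections of these have finite shape. So Proposition~\ref{criterion} applies.
\end{proof}

\subsection{Arbitrary base fields}

We reduce to small subfields by adapting the sections of \cite{Poi}. Let $F$ be a complete valued field and let $0<c\leq1$. A finite family $(f_i)$ in a seminormed $F$-vector space is \emph{$c$-orthogonal} if $|\sum_ib_if_i|\geq c\max_i|b_i||f_i|$ for all $b_i\in F$. We use two standard facts \cite[Chapters~3 and~4]{vR}. Every finite dimensional seminormed space has a $c$-orthogonal basis for each $c<1$. If one of the families $(a_i)$ and $(f_i)$ is $c$-orthogonal, then the tensor product seminorm satisfies
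\begin{equation}\label{tensor}
c\max_i|a_i||f_i|\leq\Big|\sum_ia_i\otimes f_i\Big|\leq\max_i|a_i||f_i|.
\end{equation}

\begin{proposition}\label{weak}
Let $X\subseteq\bA^n$ be a locally closed definable set which is compact. Every shape equivalence $\varphi$ from $X$ to a finite complex $\Sigma$ is a weak homotopy equivalence.
\end{proposition}

\begin{proof}
Completing $K$ does not change $X$, so we assume that $K$ is complete. Call a closed $\theta$-subfield $F\subseteq K$ \emph{good} if it has a countable dense subset, $X$ is defined over $F$, and the following holds. For every finite tuple $p$ of ordinary polynomials over $F$ and every tuple $a$ in $K$, the real vector $(|p_l(a)|)_l$ is a limit of vectors $(|p_l(b)|)_l$ with $b$ in $F$. Every countable subset of $K$ lies in a good subfield. Indeed, one adds countably many witnesses for each $p$ that includes the coordinate functions, repeats this countably many times, and takes the closure.

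Let $F$ be good. Let $X_F$ be the set defined over $F$ by the same condition as $X$, and let $\pi:X\to X_F$ be the restriction map. For $x\in X_F$, let $\iota(x)$ be the tensor product seminorm on $K\{Z\}=K\otimes_FF\{Z\}$. It extends $x$ and the absolute value of $K$. The operator $\partial$, resp.\ $\sigma^{\pm1}$, does not increase it, since this holds on both factors.

We check that $\iota(x)$ is multiplicative. Write $f=\sum a_if_i$ and $f'=\sum a'_if_i$, with $(f_i)$ a $c$-orthogonal family in $F\{Z\}$. Let $(h_l)$ be a $c$-orthogonal basis of the span of the products $f_if_j$. Then $ff'=\sum_lp_l(a,a')h_l$ for bilinear forms $p_l$ over $F$. For tuples $b,b'$ in $F$, multiplicativity of $x$ gives
\[\max_l|p_l(b,b')||h_l|_x\geq c^2\max_i|b_i||f_i|_x\cdot\max_i|b'_i||f_i|_x.\]
As $F$ is good, this inequality also holds for $a,a'$. By \eqref{tensor}, we get $|ff'|\geq c^3|f||f'|$ at $\iota(x)$, for every $c<1$.

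So $\iota:X_F\to X$ is a section of $\pi$. It is continuous: writing $f=\sum a_if_i$ with $(a_i)$ $c$-orthogonal over $F$, we see from \eqref{tensor} that $x\mapsto|f|_{\iota(x)}$ is a uniform limit of continuous functions.

Each $x\in X$ satisfies $\iota\pi(x)=x$ as soon as $F$ contains a suitable countable set. To see this, exhaust $K\{Z\}$ by a sequence of finite dimensional subspaces. For each of them and each rational $c<1$, choose a $c$-orthogonal basis for $|\cdot|_x$. If all these bases have coefficients in $F$, then $c|f|_{\iota\pi(x)}\leq|f|_x\leq|f|_{\iota\pi(x)}$ for all $f$ and $c$. By continuity, the image of any map from a sphere to $X$ lies in $\iota(X_F)$ once $F$ is large enough.

By the Stone--Weierstrass theorem, $\varphi$ depends on only countably many functions $|f|$. So $\varphi=\varphi\iota\pi$ for $F$ large enough. For every ANR $Y$, consider the functions between sets of homotopy classes
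\[[\Sigma,Y]\xrightarrow{(\varphi\iota)^*}[X_F,Y]\xrightarrow{\pi^*}[X,Y].\]
Their composition is bijective and $\pi^*$ is injective, so $(\varphi\iota)^*$ is bijective. As $X_F$ and $\Sigma$ are ANRs, by Corollary~\ref{ANR}, $\varphi\iota$ is a homotopy equivalence.

Thus every point and every sphere in $X$ lies in a subspace $\iota(X_F)$ on which $\varphi$ is a homotopy equivalence. Hence $\varphi$ is a weak homotopy equivalence.
\end{proof}

\section{The main theorem}

\begin{theorem}\label{main}
Let $K$ be a $\theta$-field and let $X\subseteq\bA^n$ be a locally closed definable set.
\begin{enumerate}[(i)]
\item There is a weak homotopy equivalence $\varphi$ from $X$ to a finite simplicial complex $\Sigma$ such that $[\Sigma,Y]\to[X,Y]$ is bijective for every ANR $Y$. In particular, $\varphi$ induces isomorphisms in \v Cech cohomology.
\item If $K$ has a countable dense subset, then $X$ is an ANR and $\varphi$ is a homotopy equivalence.
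\item If $X$ is compact and $f\in K\{Z\}$, there is a finite set $D\subseteq\RR$ such that the inclusion $X\cap\{|f|\leq a\}\subseteq X\cap\{|f|\leq b\}$ is a weak homotopy equivalence whenever $a<b$ and $(a,b]\cap D=\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $X=\{x:(|g_l|_x)_l\in\Delta\}$ with $\Delta$ locally closed. We may assume that the $Z_i$ are among the $g_l$, so that $X\to\Delta$ is proper. Composing with a proper continuous semi-algebraic function $\Delta\to[0,\infty)$ gives a proper function $\lambda$ on $X$. The sets $X_a=\{\lambda\leq a\}$ are compact and definable, and their interiors cover $X$. By Theorem~\ref{all tame}, applied to the graph of $\lambda$, the pair $(X,\lambda)$ is tame. By Proposition~\ref{tame}.3, there is $a$ such that all inclusions $X_a\subseteq X_{a+1}\subseteq\cdots$ are shape equivalences.

By Corollary~\ref{ANR}, there is a shape equivalence from $X_a$ to a finite complex $\Sigma$. Extend it successively to the $X_{a+i}$. This gives a map $\varphi:X\to\Sigma$ whose restriction to each $X_{a+i}$ is a shape equivalence, and hence a weak homotopy equivalence by Proposition~\ref{weak}. Every compact subset of $X$ lies in some $X_{a+i}$, so $\varphi$ is a weak homotopy equivalence.

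If $Y$ is an ANR, then $\Map(X,Y)$ is the limit of the tower of the $\Map(X_{a+i},Y)$, whose maps are trivial Serre fibrations. So $[\Sigma,Y]\to[X,Y]$ is bijective. As $X$ is paracompact, its \v Cech cohomology is given by homotopy classes of maps to Eilenberg--MacLane spaces, which can be taken to be ANRs. This proves (i).

If $K$ has a countable dense subset, then each $X_b$ is a compact ANR. So $X$ is separable and metrizable, and it is covered by open ANRs. By Hanner's theorem \cite{Han}, it is an ANR. It therefore has the homotopy type of a CW complex, and (ii) follows from Whitehead's theorem.

For (iii), apply Proposition~\ref{tame}.3 with $\lambda=|f|$. The inclusion is then a shape equivalence. Compose it with a shape equivalence from the larger set to a finite complex, and apply Proposition~\ref{weak} to both sets.
\end{proof}

\section{Fixed loci and counterexamples}

\begin{corollary}\label{fixed}
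Let $K$ be a complete non-archimedean field of residue characteristic zero. Let $V$ be a quasi-projective variety over $K$, let $U\subseteq V$ be open and let $\psi:U\to V$ be a morphism. Then statements (i) and (ii) of Theorem~\ref{main} hold for
\[\Fix(\psi)=\{x\in U^\an:\psi(x)=x\}.\]
In particular, this space has finitely many connected components, and they are path connected. Their fundamental groups are finitely presented and their homology is finitely generated.
\end{corollary}

\begin{proof}
Let $\sigma$ be the identity on $K$ and embed $V$ in $\PP^n$. The graph $\Gamma$ of $\psi$ is closed in $U\times\PP^n$. Consider the locally closed definable set
\[X=\{a\in\bA^{n+1}:\max_i|a_i|=1,\ ([a],[\sigma a])\in\Gamma\}.\]
It is closed in the preimage of $U^\an$ in the compact set $\max_i|a_i|=1$. So the map $q:X\to U^\an$, $a\mapsto[a]$, is proper. Since $\sigma$ is an isometry fixing $K$, the tuples $[a]$ and $[\sigma a]$ define the same Berkovich point, and $q(X)\subseteq\Fix(\psi)$. Conversely, $\psi$ induces an isometric endomorphism of the field of a fixed point. The direct limit along this endomorphism is a $\theta$-field, and it provides a point of $X$. So $q(X)=\Fix(\psi)$.

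For $a\in X$ and $r\in[0,1]$, give $K(a)\{t\}$ the Gauss seminorm of radius $r$, and let $h(a,r)$ be the point defined by $(1+t)a$. This is a homotopy on $X$ which starts at the identity and preserves $q$.

The point $h(a,1)$ depends only on $q(a)$. Indeed, choose $i$ with $|a_i|=1$. The valued difference field generated by $a/a_i$ is determined by $q(a)$, because $[\sigma a]=\psi([a])$. Over that field, $(1+t)a_i$ defines the Gauss norm of radius $1$. Hence $h(\cdot,1)=\iota\circ q$ for a section $\iota$ of $q$, which is continuous since $q$ is proper.

So $\Fix(\psi)$ is a retract of $X$ and is homotopy equivalent to $X$. A retract of an ANR is an ANR, and the corollary follows from Theorem~\ref{main}.
\end{proof}

We end by showing that two hypotheses of the main theorem cannot be dropped.

\begin{example}\label{sharp}
\begin{enumerate}
\item Replace the isometry condition by $|\sigma f|=|f|^q$ for some $q>1$, and let $X$ be defined by $\sigma Z=Z$. For $m\in\ZZ$ we have $|Z-m|=|Z-m|^q$ on $X$, so $|Z-m|$ is $0$ or $1$. Every integer is thus an isolated point of $X$. The same computation applies in the theory $\mathrm{VFA}_0$ considered in \cite{CRV}.
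\item Let $K$ be the fraction field of the Witt vectors of $\overline{\mathbb{F}}_p$, with its Frobenius automorphism, which is an isometry. Let $X$ be defined by $\sigma Z=Z^p$ and let $\zeta$ be a Teichm\"uller representative. On $X$ we have $|Z-\zeta|=|Z^p-\zeta^p|$, which is impossible if $0<|Z-\zeta|<1$. So $X$ again has infinitely many isolated points.
\end{enumerate}
\end{example}

\begin{thebibliography}{Cohn}

\bibitem[BCR]{BCR} J. Bochnak, M. Coste and M.-F. Roy. \emph{Real algebraic geometry}. Springer, 1998.

\bibitem[Ber]{Ber} V. Berkovich. Smooth $p$-adic analytic spaces are locally contractible. \emph{Invent. Math.} 137 (1999).

\bibitem[BMS]{BMS} L. B\'elair, A. Macintyre and T. Scanlon. Model theory of the Frobenius on the Witt vectors. \emph{Amer. J. Math.} 129 (2007).

\bibitem[CEY]{CEY} P. Cubides Kovacsics, M. Edmundo and J. Ye. Cohomology of algebraic varieties over non-archimedean fields. arXiv:2005.11229.

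\bibitem[Cohn]{Cohn} R. M. Cohn. \emph{Difference algebra}. Interscience, 1965.

\bibitem[CRV]{CRV} P. Cubides Kovacsics, S. Rideau-Kikuchi and M. Vicar\'ia. On residual domination and types orthogonal to the value group. arXiv preprint, 2024.

\bibitem[CVY]{CVY} P. Cubides Kovacsics, M. Vicar\'ia and J. Ye. Analytification and tropicalization via hyperfields and definable types. arXiv:2610.30762.

\bibitem[Den]{Den} J. Denef. $p$-adic semi-algebraic sets and cell decomposition. \emph{J. Reine Angew. Math.} 369 (1986).

\bibitem[DS]{DS} J. Dydak and J. Segal. Strong shape theory. \emph{Dissertationes Math.} 192 (1981).

\bibitem[EP]{EP} A. J. Engler and A. Prestel. \emph{Valued fields}. Springer, 2005.

\bibitem[FP1]{FP1} X. Faber and N. Patra. Structure of the components of the fixed locus of a self-map of the Berkovich line. arXiv:2603.27047.

\bibitem[FP2]{FP2} X. Faber and N. Patra. Compressive domains and a bound for the number of components of the fixed locus of a self-map of the Berkovich line. arXiv:2608.14545.

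\bibitem[Han]{Han} O. Hanner. Some theorems on absolute neighborhood retracts. \emph{Ark. Mat.} 1 (1951).

\bibitem[HL]{HL} E. Hrushovski and F. Loeser. \emph{Non-archimedean tame topology and stably dominated types}. Annals of Mathematics Studies 192, Princeton University Press, 2016.

\bibitem[Hu]{Hu} S.-T. Hu. \emph{Theory of retracts}. Wayne State University Press, 1965.

\bibitem[Mar]{Mar} F. Martin. Cohomology of locally-closed semi-algebraic subsets. arXiv:1210.4521.

\bibitem[Poi]{Poi} J. Poineau. Les espaces de Berkovich sont ang\'eliques. \emph{Bull. Soc. Math. France} 141 (2013).

\bibitem[Rid]{Rid} S. Rideau. Imaginaries and invariant types in existentially closed valued differential fields. \emph{J. Reine Angew. Math.} 750 (2019).

\bibitem[Ritt]{Ritt} J. F. Ritt. \emph{Differential algebra}. American Mathematical Society, 1950.

\bibitem[Sca]{Sca} T. Scanlon. A model complete theory of valued $D$-fields. \emph{J. Symbolic Logic} 65 (2000).

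\bibitem[vR]{vR} A. C. M. van Rooij. \emph{Non-Archimedean functional analysis}. Marcel Dekker, 1978.

\end{thebibliography}
\end{document}
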